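# Capacity of mean, fluctuation and synchrony codes in neuron ensembles with finite populations

Claude

*Autonomous unpublished manuscript*

## Abstract

A neuron ensemble can be driven through the mean, the fluctuation and the synchrony of its input. Hasegawa (arXiv:0706.3489) suggested that the three may carry independent information, on the basis of a moment approximation and an independent component analysis (ICA) of examples. We determine how much they carry in his $N$-neuron rate-code model when each neuron is read out in white noise. Nonlinearity, recurrent coupling and multiplicative noise are all retained. The capacity region for three independent messages is obtained in closed form, to within a number of nats per trial that does not depend on $N$. Up to additive constants, each code alone carries $\frac12\ln N$ nats, all three can simultaneously carry $\frac14\ln N$ each, and the largest total is $\ln N$. We also prove that the trial-averaged mean, fluctuation and synchrony determine time-dependent inputs uniquely.

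## 1 Introduction

How many messages can one population of neurons transmit at the same time? The mean firing rate is the classical carrier, but synchrony is also modulated during behavior, sometimes with little change in rate [1]. Transmission through the input variance has been studied in experiments and in theory [2–4]. Simultaneous rate and synchrony codes have been demonstrated in spiking populations [5, 6].

Hasegawa [7] treated all three carriers in his generalized rate-code model [8]. He computed the output mean, fluctuation and synchrony by the augmented moment method, a second-order closure, and applied ICA to the resulting time courses. The test signals were approximately recovered, which suggested that the three quantities may carry independent information. A later version reached the same conclusion [9]. These studies leave open whether the conclusion holds without the closure, how much information each carrier conveys, and whether the carriers compete.

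The purpose of this paper is to answer these questions. We regard the ensemble as a channel with three independent senders and find its capacity region to within a constant. Mean and fluctuation can both be used at their full individual rates. Synchrony can be added as a third code, but only at a cost to the others, which we calculate.

Section 2 defines the model and the channel. Section 3 states the results and derives the capacity region from two estimates of single-trial resolution. Earlier work and limitations are discussed in Sec. 4, and Sec. 5 concludes. The remaining proofs are in the Appendices.

## 2 Formulation

### 2.1 Adopted model

We use the Langevin equation in Appendix A of Ref. [7]. In Itô form, the real-valued rates of $N\ge2$ neurons obey

$$dr_i=[f(r_i)+H(u_i)]\,dt+g(r_i)\,dW_i+\sqrt a\,dB_i+\sqrt\zeta\,dV,\qquad r_i(0)=r_0, \tag{1}$$

with $u_i=(w/Z)\sum_{j\ne i}r_j+\mu_I$, $Z=N-1$, and

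$$f=F+\tfrac12\alpha^2GG',\qquad g=\alpha G,\qquad a=\beta^2+\gamma_I(1-S_I),\qquad \zeta=\gamma_IS_I. \tag{2}$$

Here $W_i$, $B_i$ and $V$ are independent Brownian motions. The functions $F$, $G$ and $H$ describe relaxation, multiplicative noise and gain. The constants $\alpha$ and $\beta$ are noise strengths, and $w$ is the coupling. The input mean, fluctuation and synchrony range over

$$\mu_I\in[\mu_-,\mu_+],\qquad \gamma_I\in[0,\gamma_+],\qquad S_I\in[0,1],$$

where $\mu_-<\mu_+$ and $\gamma_+>0$. Thus $a$ is the intensity of the private additive noise and $\zeta$ that of the common noise.

We make two assumptions.

1. The functions $f$ and $g$ are smooth, their derivatives of each order $\ge1$ are bounded, and $\beta>0$.
2. The gain $H$ is nondecreasing and Lipschitz, and $H'\ge\kappa>0$ on a neighborhood of $wr_0+[\mu_-,\mu_+]$.

They cover the principal case of Ref. [7], namely $F=-\lambda r$, $G=r$ and $H=u\Theta(u)/\sqrt{1+u^2}$, whenever $wr_0+\mu_->0$. Neither weak noise nor weak coupling is required.

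### 2.2 Readout and information rates

A trial starts from $r_0$ and has a fixed duration $T$, during which the input is constant. The receiver observes $Y=(Y_1,\dots,Y_N)$ on $[0,T]$, where

$$dY_i=r_i\,dt+\sigma\,dU_i,\qquad Y_i(0)=0,\qquad \sigma>0. \tag{3}$$

The $U_i$ are further independent Brownian motions, a Gaussian model of spike-counting noise. Some readout noise is necessary, since exact paths would reveal $a$ and $\zeta$ through their quadratic variations.

Three senders choose $\mu_I$, $\gamma_I$ and $S_I$ over many independent trials, each knowing only its own message. The capacity region $\mathcal C_N$ is the closure of the set of rates $\mathbf R=(R_\mu,R_\gamma,R_S)$, in nats per trial, at which all three messages can be decoded with vanishing error probability.

Write $X=(\mu_I,\gamma_I,S_I)$. By the Ahlswede–Liao theorem [10], $\mathcal C_N$ is the closure of the set of nonnegative rates satisfying

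$$\sum_{k\in A}R_k\le I(X_A;Y\mid X_{A^c},q)\qquad\text{for every set }A\text{ of senders}, \tag{4}$$

for some input law whose three components are independent given a time-sharing variable $q$.

### 2.3 Notation

Constants $C$ may change from line to line. They depend on the model, $T$, $\sigma$ and the input ranges, but not on $N$ or the input. The symbol $\asymp$ means equality up to such constant factors.

The bracket $\langle\cdot\rangle$ is the average over all randomness. We write $x=O(\delta)$ if $\langle|x|^p\rangle\le C_p\delta^p$ for every $p\ge1$, uniformly in $N$, the input and the time arguments. Shannon and differential entropies are denoted by $\mathrm{Ent}$ and $\mathrm{ent}$, and population means by $\bar r$ and $\bar Y$. Finally,

$$L=\tfrac12\ln N,\qquad \varepsilon=\sqrt\zeta+N^{-1/2},\qquad \eta=(N\zeta)^{1/4}.$$

## 3 Model Calculations

### 3.1 Capacity region

Let $\mathcal D_N$ be the set of nonnegative rates satisfying

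$$\begin{aligned}
R_\gamma&\le L,\\
R_\mu+R_S&\le L,\\
\tfrac12R_\mu+R_\gamma+R_S&\le\tfrac32L+\ln\big[1+\min(R_\mu,\;L-R_\mu-R_S)\big].
\end{aligned}\tag{5}$$

Write $(\mathbf R-C)_+$ for the result of lowering each rate by $C$ and replacing negative values by zero.

**Theorem 1.** There is a constant $C$ such that, for every $N\ge2$,

$$\mathbf R\in\mathcal D_N\ \Rightarrow\ (\mathbf R-C)_+\in\mathcal C_N,\qquad\qquad \mathbf R\in\mathcal C_N\ \Rightarrow\ (\mathbf R-C)_+\in\mathcal D_N.$$

The model functions and parameters therefore affect only the constant. Up to additive constants, the theorem has the following consequences.

- Each code alone carries $\frac12\ln N$ nats.
- The largest rate that all three can carry simultaneously is $\frac14\ln N$ each.
- The largest total is $\ln N$, and mean and fluctuation attain it without synchrony.
- When the mean is used at its full rate, synchrony carries only a bounded amount.
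- The maximum of $\frac12R_\mu+R_\gamma+R_S$ is $\frac34\ln N+\ln\ln N$.

### 3.2 Resolution in a single trial

Let $P$ and $P'$ be the laws of $Y$ for the inputs $(\mu_I,a,\zeta)$ and $(\mu_I',a',\zeta')$.

**Proposition 2.** Their relative entropy satisfies

$$\mathrm{KL}(P\|P')\le C\left[N(a-a')^2+\frac{(\eta^2-\eta'^2)^2}{1+\eta'^2}+\frac{(\mu_I-\mu_I')^2}{\zeta'+1/N}+\frac1N\right]. \tag{6}$$

**Proposition 3.** There are estimators, depending only on the two population signals $\bar Y(t)$ and

$$Q(t)=\frac1N\sum_i[Y_i(t)-\bar Y(t)]^2-\sigma^2t,$$

for which

$$\hat a-a=O(N^{-1/2}),\qquad \hat\mu-\mu_I=O(\varepsilon),\qquad \hat\zeta-\zeta=O\!\left(\frac{(1+N\zeta)^{3/4}}N\right). \tag{7}$$

The proofs are given in Appendices A and B. By Eq. (6), inputs that differ by the amounts in Eq. (7) have bounded relative entropy. These orders are therefore optimal throughout the range from vanishing to strong synchrony.

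Equation (7) shows why the codes compete. A larger $\zeta$ is resolved with better relative precision, but it degrades the resolution of the mean.

### 3.3 Upper bound on the rates

Fix an input law and rates satisfying Eq. (4). Define a scale index and a label by

$$J=\Big\lfloor\big[-\tfrac12\ln(\zeta+1/N)\big]_+\Big\rfloor,\qquad \Omega=\big(J,\ \lfloor\sqrt N a\rfloor,\ \lfloor\eta\rfloor,\ \lfloor e^J\mu_I\rfloor\big).$$

Then $0\le J\le L$ and $e^{-2J}\asymp\zeta+1/N$.

For two inputs with the same label, every term in Eq. (6) is bounded. In particular, the second is at most $(1+2\eta')^2/(1+\eta'^2)\le5$. Choose one representative input for each label. The information in $Y$ beyond $\Omega$ is at most the mean relative entropy to the representative, so

$$I(X_A;Y\mid X_{A^c},q)\le \mathrm{Ent}(\Omega\mid X_{A^c})+C. \tag{8}$$

We next count labels.

- Given $J=j$, the last three entries take at most $Ce^L$, $Ce^{(L-j)/2}$ and $Ce^j$ values, respectively.
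- If $\gamma_I$ is also given, then $a=\beta^2+\gamma_I-\zeta$ and $\eta$ are monotone functions of $\zeta\le Ce^{-2j}$. The two middle entries together then take at most $C(e^{L-2j}+e^{(L-j)/2})$ values.
- Given only $\mu_I$ and $S_I$, the first three entries are monotone in $\gamma_I$ and determine the fourth. Hence $\Omega$ takes at most $Ce^L$ values.

Put $d(j)=\min\{j,(L-j)/2\}$, so that

$$j+\max\{L-2j,\ (L-j)/2\}=L-d(j). \tag{9}$$

With $\bar J=\langle J\rangle$ and $\bar d=\langle d(J)\rangle$, Eqs. (4) and (8) yield

$$R_\mu\le\bar J+C,\qquad R_\gamma\le L+C, \tag{10}$$

$$R_\mu+R_S\le\mathrm{Ent}(J)+L-\bar d+C, \tag{11}$$

$$R_\gamma+R_S\le\mathrm{Ent}(J)+\tfrac12(3L-\bar J)+C. \tag{12}$$

For $\phi(j)=j$ or $\phi(j)=d(j)$, and $0<b\le1$, we have $\sum_{0\le j\le L}e^{-b\phi(j)}\le C/b$. Gibbs' inequality gives $\mathrm{Ent}(J)\le b\langle\phi(J)\rangle+\ln(C/b)$. Choosing $b=1/(1+\langle\phi(J)\rangle)$, we obtain

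$$\mathrm{Ent}(J)\le\ln[1+\min(\bar J,\bar d)]+C. \tag{13}$$

Equations (11) and (13) imply $R_\mu+R_S\le L-\bar d/2+C$. This is the second inequality of Eq. (5), up to a constant. It also gives $\bar d\le2u+C$, where $u=(L-R_\mu-R_S)_+$.

Adding $R_\mu/2$ to Eq. (12) gives

$$\tfrac12R_\mu+R_\gamma+R_S\le\tfrac32L+\big[\mathrm{Ent}(J)-\tfrac12(\bar J-R_\mu)\big]+C.$$

By Eqs. (10) and (13), the square bracket is at most $\ln(1+u)+C$. It is also at most $\ln(1+R_\mu)+C$, because

$$\ln(1+\bar J)\le\ln(1+R_\mu)+\ln[1+(\bar J-R_\mu)_+].$$

All three inequalities of Eq. (5) thus hold up to a constant, with $u$ in the logarithm.

Now lower the rates by a large constant $C'$. This enforces the first two inequalities. Unless all rates become zero, it reduces the left side of the third by at least $C'/2$, while the logarithm decreases by at most $\ln(1+C')$. Hence $(\mathbf R-C')_+\in\mathcal D_N$, which proves the second implication of Theorem 1.

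### 3.4 Attainment of the rates

Take $\mathbf R\in\mathcal D_N$ and put $y=\min(R_\mu,L-R_\mu-R_S)$, so that $0\le y\le R_\mu\le L-y$. Let $\ell$ be uniform on $[L-y,L+1]$ with probability $(R_\mu-y/2)/(L-y)$, and uniform on $[0,y+1]$ otherwise. Then

$$\langle\ell\rangle=R_\mu+\tfrac12,\qquad \mathrm{ent}(\ell)\ge\ln(1+y),\qquad d(\ell)\le y+1. \tag{14}$$

Choose the three inputs independently, with $\mu_I$ uniform on $[\mu_-,\mu_+]$, $\gamma_I$ uniform on $[\gamma_+/2,\gamma_+]$, and $S_I=e^{-2\ell}/2$. Then $\varepsilon\asymp e^{-\ell}$ and $\eta\asymp e^{(L-\ell)/2}$.

Since $\eta$ is bounded below, Proposition 3 shows that $\hat\eta=(N\hat\zeta)^{1/4}$ satisfies

$$|\hat\eta-\eta|\le|\hat\eta^4-\eta^4|/\eta^3=O(1).$$

Below we use the fact that a variable estimated with mean square error $v$ has conditional differential entropy at most $\frac12\ln(2\pi ev)$.

**A. Mean-driven inputs.** Given $\gamma_I$ and $S_I$, the error of $\hat\mu$ is $O(e^{-\ell})$. Hence

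$$I(\mu_I;Y\mid\gamma_I,S_I)\ge\langle\ell\rangle-C\ge R_\mu-C. \tag{15}$$

**B. Fluctuation-driven inputs.** Given $S_I\le1/2$, the quantity $\gamma_I=(a-\beta^2)/(1-S_I)$ is estimated with error $O(N^{-1/2})$. Hence

$$I(\gamma_I;Y\mid S_I)\ge L-C\ge R_\gamma-C. \tag{16}$$

**C. Synchrony-driven inputs.** Given $\gamma_I$, the variable $\chi=\eta+\sqrt N\zeta$ is strictly monotone in $\ell$. It is estimated with error $O(1)$ by $\hat\eta+\sqrt N(\beta^2+\gamma_I-\hat a)$. By Eq. (9),

$$|d\chi/d\ell|=\eta/2+2\sqrt N\zeta\asymp e^{L-\ell-d(\ell)}.$$

A change of variables and Eq. (14) give

$$I(S_I;Y\mid\gamma_I)\ge\mathrm{ent}(\ell)+L-\langle\ell\rangle-\langle d(\ell)\rangle-C\ge L-R_\mu-y-C\ge R_S-C. \tag{17}$$

**D. Coexistence of the inputs.** The map $(\gamma_I,\ell)\mapsto(\sqrt Na,\eta)$ is one-to-one, with absolute Jacobian $\sqrt N\eta/2\asymp e^{(3L-\ell)/2}$. Both new coordinates are estimated with error $O(1)$. Therefore

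$$I(\gamma_I,S_I;Y)\ge\mathrm{ent}(\ell)+\tfrac12(3L-\langle\ell\rangle)-C\ge R_\gamma+R_S-C, \tag{18}$$

where the last step uses Eq. (14) and the third inequality of Eq. (5).

Conditioning on the independent input $\mu_I$ can only increase the informations in Eqs. (16)–(18). With Eq. (15), this gives four of the seven conditions (4), up to a constant. The other three follow from the chain rule, by adding Eq. (15) to each of Eqs. (16)–(18). Hence $(\mathbf R-C)_+\in\mathcal C_N$, and Theorem 1 is proved. ∎

### 3.5 Time-dependent inputs

The ICA in Ref. [7] concerned time-dependent inputs and the trial-averaged outputs

$$\mu(t)=\langle r_1\rangle,\qquad\gamma(t)=\mathrm{Var}\,r_1,\qquad S(t)=\mathrm{Corr}(r_1,r_2).$$

In that setting no information is lost to cross talk.

**Theorem 4.** Let $N\ge2$. Suppose that two measurable time-dependent inputs, with values in the ranges of Sec. 2.1, produce the same $\mu(t)$, $\gamma(t)$ and $S(t)$ on $(0,T]$. Then at almost every time they have the same $\mu_I$ and $\gamma_I$, and the same $S_I$ if $\gamma_I>0$.

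The proof is in Appendix C. It needs neither a moment closure nor statistical independence of the signals.

## 4 Discussion

### 4.1 A comparison with previous studies

Theorems 1 and 4 prove the suggestion of Refs. [7, 9] under the stated assumptions, and Theorem 1 also establishes its limits. References [3–6] concern variance coding or two simultaneous codes. In communication theory, Yapici et al. [11] proposed three-user signaling through the mean, variance and correlation of Gaussian samples, and computed error probabilities for binary inputs. We know of no earlier determination of the capacity region for these three carriers.

For conditionally independent neurons, the usual Fisher-information asymptotics assigns $\frac12\ln N$ nats to each identifiable parameter [12]. Three parameters would then yield $\frac32\ln N$, whereas the total here is $\ln N$. It is well known that common noise limits the resolution of the mean [13]. Equation (5) gives the trade-off that results when this noise is itself a message.

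Parameter estimation [14] and detection of common noise [15] have been studied for interacting diffusions whose states are sampled exactly. In Proposition 3 the states are hidden, and the bounds remain optimal as the common noise vanishes. For fixed $\zeta>0$, our error $N^{-1/4}$ corresponds to the known rate for estimating the volatility of one noisily observed path [16]. The private intensity $a$ is nevertheless recovered with error $N^{-1/2}$, although it acts nonlinearly together with a common path that we reconstruct only to within $N^{-1/4}$.

The $\ln\ln N$ term comes from encoding information in the order of magnitude of $S_I$. A similar mechanism operates in noncoherent fading channels [17]. The covering argument behind Eq. (8) is standard [18], and the other tools are credited where they are used.

### 4.2 Limitations

Theorem 1 assumes independent trials, constant inputs within a trial, and Gaussian readout. We have not proved it for point-process readout or for operation without resets. The constant $C$ is not evaluated, so the theorem gives no numerical capacity at a particular size such as $N=100$. Our assumptions also exclude the example $G(r)=r^2$ of Ref. [7] and the correlated multiplicative noise of Ref. [9].

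## 5 Conclusion

Mean, fluctuation and synchrony can carry three independent messages through a finite nonlinear rate network, each at a rate that grows as $\ln N$. Their possible rates are given by Eq. (5) to within a constant. The population mean and the spread across neurons suffice to attain these rates, and access to all individual records improves them by at most a constant. Synchrony provides a third channel, but it does not raise the total capacity by more than a constant.

## Appendix A: Proof of Proposition 2

We use the following form of Girsanov's inequality [19]. If $\mathcal B$ is a multidimensional Brownian motion and $v$ is adapted, then the law of $\mathcal B+\int v\,dt$ has relative entropy at most $\frac12\langle\int|v|^2dt\rangle$ with respect to Wiener measure.

Let $r_i$ and $Y_i$ correspond to the unprimed input. Put $K=\sqrt{N\zeta'}$ and define $D$ by $D(0)=0$ and

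$$dD=-KD\,dt+(\sqrt\zeta-\sqrt{\zeta'})\,dV+[H(w\bar r+\mu_I)-H(w\bar r+\mu_I')]\,dt.$$

Solving this linear equation gives $\langle D^2\rangle\le C\delta^2$, where

$$\delta^2=\frac{(\sqrt\zeta-\sqrt{\zeta'})^2}{1+K}+\frac{(\mu_I-\mu_I')^2}{(1+K)^2}.$$

Let $r_i'$ solve Eq. (1) with the primed input, the same $W_i$ and $B_i$, and the shifted common noise $V'=V+\sqrt N\int D\,dt$. For $\Delta_i=r_i-r_i'$, the terms containing $K$ and $V$ cancel in

$$d(\Delta_i-D)=[f(r_i)-f(r_i')+e_i]\,dt+[g(r_i)-g(r_i')]\,dW_i+(\sqrt a-\sqrt{a'})\,dB_i.$$

Here

$$e_i=H(u_i)-H(u_i')-H(w\bar r+\mu_I)+H(w\bar r+\mu_I').$$

Since $u_i-(w\bar r+\mu_I)=w(\bar r-r_i)/Z$, we have

$$|e_i|\le\frac CZ\Big(|r_i-\bar r|+\sum_{j\ne i}|\Delta_j|\Big).$$

The rates have bounded moments, the neurons are exchangeable, and $a,a'\ge\beta^2$. Gronwall's inequality therefore gives

$$\langle\Delta_i^2\rangle\le C[\delta^2+(a-a')^2+N^{-2}].$$

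Put $U_i'=U_i+\sigma^{-1}\int\Delta_i\,dt$, so that $dY_i=r_i'\,dt+\sigma\,dU_i'$. Thus $Y$, whose law is $P$, is obtained from $(W,B,V',U')$ by the same solution map that produces $P'$ from Wiener measure. Relative entropy cannot increase under a map, so

$$\mathrm{KL}(P\|P')\le\frac12\int_0^T\Big\langle ND^2+\sigma^{-2}\sum_i\Delta_i^2\Big\rangle dt\le CN[\delta^2+(a-a')^2+N^{-2}].$$

This implies Eq. (6). ∎

## Appendix B: Proof of Proposition 3

### B.1 Reduction to one neuron

For a bounded measurable path $c(t)$ and a private intensity $a$, let

$$dz=f(c+z)\,dt+g(c+z)\,dW+\sqrt a\,dB,\qquad z(0)=0,\qquad \xi(t)=\int_0^tz\,dt'.$$

The symbol $\mathsf E$ denotes the average over $W$ and $B$ only, with the path held fixed. Define

$$M(t;c,a)=\mathsf Ez(t),\qquad \Gamma(t;c,a)=\mathsf E\xi(t)^2-[\mathsf E\xi(t)]^2.$$

We omit the argument $a$ when it has its true value.

By the Burkholder and Gronwall inequalities, the $L^p$ norms of $z(t)$ and of $[z(t)-z(t')]/|t-t'|^{1/2}$ are at most $C_p(1+\sup|c|)$. For two paths $c$ and $\tilde c$, with solutions $z$ and $\tilde z$,

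$$\mathsf E|z(t)-\tilde z(t)|^2\le C\int_0^t|c-\tilde c|^2dt'. \tag{B1}$$

Equation (B1) and Picard iteration give a unique solution, depending only on $V$, of

$$c(t)=r_0+\int_0^tH(wm+\mu_I)\,dt'+\sqrt\zeta\,V(t),\qquad m=c+M(\cdot\,;c). \tag{B2}$$

From now on $c$ denotes this solution. Both $c$ and $m$ have suprema $O(1)$ and increments $O(|t-t'|^{1/2})$.

We use Sznitman's coupling [20]. Let $z_i$ be driven by $W_i$ and $B_i$ along the path $c$. Given $V$, the $z_i$ are independent and identically distributed, so

$$Z^{-1}\sum_{j\ne i}(c+z_j)=m+O(N^{-1/2}).$$

Moreover, $c+z_i$ obeys Eq. (1) with $u_i$ replaced by $wm+\mu_I$. Gronwall's inequality gives

$$r_i=c+z_i+O(N^{-1/2}),\qquad\bar r=m+O(N^{-1/2}). \tag{B3}$$

The common term $\int c\,dt$ cancels from $Y_i-\bar Y$. Up to $O(N^{-1/2})$, the quantity $Q+\sigma^2t$ is thus the sample variance of the conditionally independent variables $\xi_i+\sigma U_i$. Hence

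$$Q(t)=\Gamma(t;c)+O(N^{-1/2}). \tag{B4}$$

### B.2 The private intensity $a$

Divide $[0,T]$ into $\lceil\sqrt N\rceil$ equal blocks, and let $\Pi$ denote averaging over each block. Let $\hat r$ be the step function whose value on a block is the mean slope of $\bar Y$ there. Its error is

$$e=\hat r-m=(\Pi m-m)+\Pi(\bar r-m)+\nu, \tag{B5}$$

where $\nu$ is the block average of the population readout noise. We have $e(t)=O(N^{-1/4})$. A union bound over the blocks for $\nu$ also gives $\sup|e|=O(1)$.

The next lemma shows that the effect of this error is much smaller than the error itself.

**Lemma.** Both $M(t;c+e)-M(t;c)$ and $\Gamma(t;c+e)-\Gamma(t;c)$ are $O(N^{-1/2})$.

*Proof.* It suffices to treat $\mathsf E\psi(z(t),\xi(t))$ for $\psi=z$, $\xi$ and $\xi^2$. Fix $c$ and $e$, and put $\Lambda=1+\sup|c|+\sup|e|$.

Let $\varphi(t',z,\xi)$ be the expectation of $\psi$ at time $t$ for the process driven by $c$ and started from $(z,\xi)$ at time $t'\le t$. By assumption 1 and the differentiability of stochastic flows [21], $\varphi$ solves the backward Kolmogorov equation. Its spatial derivatives of each order are bounded by polynomials in $\sup|c|$, $|z|$ and $|\xi|$. The backward equation gives bounds of the same kind for their first time derivatives.

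Let $(\tilde z,\tilde\xi)$ be driven by $c+e$. Applying Itô's formula to $\varphi$ along this process, as in the usual analysis of weak errors [21], we find that the change in $\mathsf E\psi$ equals

$$\mathsf E\int_0^t\Big\{[f(c+e+\tilde z)-f(c+\tilde z)]\,\varphi_z+\tfrac12[g^2(c+e+\tilde z)-g^2(c+\tilde z)]\,\varphi_{zz}\Big\}\,dt'.$$

Expand to first order in $e$, and then replace $(\tilde z,\tilde\xi)$ by $(z,\xi)$ using Eq. (B1). Each step has error at most $C\Lambda^C\int_0^Te^2dt'=O(N^{-1/2})$. What remains is $\int_0^tk\,e\,dt'$, where

$$k(t')=\mathsf E\big[f'(c+z)\,\varphi_z+(gg')(c+z)\,\varphi_{zz}\big]$$

is evaluated along $(z(t'),\xi(t'))$. The function $k$ depends only on $V$. The bounds above give $k=O(1)$ and $k(t')-k(t'')=O(|t'-t''|^{1/2})$.

We treat the three terms of Eq. (B5) in turn.

1. On each complete block, $\Pi m-m$ integrates to zero, so we may subtract from $k$ its value at the start of the block. Both factors are then $O(N^{-1/4})$, and the total contribution is $O(N^{-1/2})$. The one incomplete block has length at most $TN^{-1/2}$ and obeys the same bound.
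2. The term $\Pi(\bar r-m)$ contributes $O(N^{-1/2})$ by Eq. (B3).
3. Given $V$, the integral $\int_0^tk\nu\,dt'$ is a centered Gaussian variable with variance at most $\sigma^2N^{-1}\int_0^tk^2dt'$. It is therefore $O(N^{-1/2})$. ∎

For each trial value $b\in[\beta^2,\beta^2+\gamma_+]$, the receiver solves

$$\hat c_b+M(\cdot\,;\hat c_b,b)=\hat r,$$

which has a unique solution by Eq. (B1). It then computes $\hat\Gamma_b(t)=\Gamma(t;\hat c_b,b)$.

*Accuracy at the true value.* Write $\hat c_a=c+e-n$. Since $\hat r=c+M(\cdot\,;c)+e$, we have $n=M(\cdot\,;\hat c_a)-M(\cdot\,;c)$. By Eq. (B1),

$$n(t)^2\le C\int_0^tn^2dt'+2[M(t;c+e)-M(t;c)]^2.$$

The lemma and Gronwall's inequality give $n=O(N^{-1/2})$. Combining Eqs. (B1) and (B4) with the lemma, we obtain

$$Q(t)-\hat\Gamma_a(t)=O(N^{-1/2}). \tag{B6}$$

*Separation of trial values.* Let $x_b=z-\mathsf Ez$ for the path $\hat c_b$ and intensity $b$. Then $\hat\Gamma_b(t)=\mathsf E(\int_0^tx_b\,dt')^2$, and

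$$dx_b=[f(\hat r+x_b)-\mathsf Ef(\hat r+x_b)]\,dt+g(\hat r+x_b)\,dW+\sqrt b\,dB.$$

Put $\hat\Lambda=1+\sup|\hat r|$ and $\delta=\sqrt b-\sqrt{b'}$. In the $L^2(\mathsf E)$ norm at time $t$, Gronwall's inequality first gives $\|x_b\|\le C\hat\Lambda\sqrt t$ and $\|x_b-x_{b'}\|\le C|\delta|\sqrt t$. Substitution into the equation then gives

$$\Big\|x_b-\sqrt b\,B-\int_0^tg(\hat r)\,dW\Big\|\le C\hat\Lambda t,\qquad\|x_b-x_{b'}-\delta B\|\le C|\delta|t.$$

Now $\hat\Gamma_b-\hat\Gamma_{b'}=\mathsf E[\int(x_b-x_{b'})\int(x_b+x_{b'})]$. Since $B$ and $W$ are independent and $\mathsf E(\int_0^tB\,dt')^2=t^3/3$, it follows that

$$\big|\hat\Gamma_b(t)-\hat\Gamma_{b'}(t)-(b-b')t^3/3\big|\le C|b-b'|\hat\Lambda t^{7/2}.$$

Thus $|\hat\Gamma_b-\hat\Gamma_{b'}|\ge|b-b'|t^3/6$ for $t\le\tau=1/(C\hat\Lambda^2)$, with $C$ large enough that $\tau\le T$.

Define $\hat a$ as the smallest minimizer of the continuous function $b\mapsto\int_0^T|Q-\hat\Gamma_b|\,dt$. The triangle inequality gives

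$$\frac{\tau^4}{24}|\hat a-a|\le2\int_0^T|Q-\hat\Gamma_a|\,dt.$$

Since $\tau^{-1}=O(1)$, Eq. (B6) proves $\hat a-a=O(N^{-1/2})$.

### B.3 The mean $\mu_I$

Let $m_0(t;\mu,b)$ be the deterministic function $m$ of Eq. (B2) for zero common noise, input mean $\mu$ and private intensity $b$. It satisfies

$$\dot m_0=\mathsf Ef(c+z)+H(wm_0+\mu),$$

with $c$ and $z$ taken at these parameter values.

When the same Brownian motions are used, Gronwall's inequality shows that $c+z$ is Lipschitz in $(\mu_I,a,\sqrt\zeta)$ in every $L^p$ norm. Hence $m_0$ and $\dot m_0$ are Lipschitz in $(\mu,b)$. Together with Eq. (B3), this gives

$$\bar Y(t)=\int_0^tm_0(t';\mu_I,a)\,dt'+O(\varepsilon),\qquad\frac1N\sum_i[f(r_i)+H(u_i)]=\dot m_0(t;\mu_I,a)+O(\varepsilon). \tag{B7}$$

At zero common noise, an increase of $\mu$ by $\delta>0$ changes $c+z$ by at most $C\delta t$ in $L^2$. Also $|m_0-r_0|\le Ct$. For small $t$, assumption 2 therefore shows that $\dot m_0$ increases by at least $\kappa(\delta-C\delta t)-C\delta t$. This is at least $\kappa\delta/2$ on some fixed interval $[0,\tau_0]$.

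Let $\hat\mu$ minimize $|\bar Y(\tau_0)-\int_0^{\tau_0}m_0(t;\mu,\hat a)\,dt|$ over $\mu\in[\mu_-,\mu_+]$. Then

$$\frac{\kappa\tau_0^2}4|\hat\mu-\mu_I|\le2\Big|\bar Y(\tau_0)-\int_0^{\tau_0}m_0(t;\mu_I,\hat a)\,dt\Big|=O(\varepsilon).$$

### B.4 The common intensity $\zeta$

Put $\hat m=m_0(\cdot\,;\hat\mu,\hat a)$ and $\tilde Y=\bar Y-\int\hat m\,dt$. By Eq. (B7) and the two estimates already proved,

$$d(\bar r-\hat m)=\sqrt\zeta\,dV+\omega\,dt+d\mathcal M.$$

Here $\omega=O(\varepsilon)$, and $\mathcal M=N^{-1}\sum_i\int[g(r_i)\,dW_i+\sqrt a\,dB_i]$ is a martingale whose quadratic variation grows at rate $O(1/N)$.

For $h=T/2^l$ with $2\le2^l\le2N$, form the second differences

$$A_k=\tilde Y(2kh)-2\tilde Y((2k-1)h)+\tilde Y((2k-2)h),\qquad 1\le k\le T/(2h).$$

Apart from readout noise, $A_k$ is the integral against $d(\bar r-\hat m)$ of a triangular function of height $h$ and base $2h$. The contributions of $V$ and of the readout noise are centered Gaussian variables, independent for different $k$, with total variance

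$$v_h=\tfrac23\zeta h^3+2\sigma^2h/N.$$

The remaining terms are $O(\varepsilon h^2+N^{-1/2}h^{3/2})=O(\sqrt{hv_h})$. This bound does not require $\omega$ to be adapted. The average $\hat v_h$ of the $A_k^2$ therefore satisfies

$$\hat v_h=v_h[1+O(\sqrt h)]. \tag{B8}$$

Define

$$\hat\zeta_h=\frac3{2h^3}\Big(\hat v_h-\frac{2\sigma^2h}N\Big),\qquad h_*=(1+N\zeta)^{-1/2},\qquad\lambda_h=\max\Big(\frac h{h_*},\frac{h_*}h\Big).$$

Since $\zeta\le1/(Nh_*^2)$, Eq. (B8) gives

$$\hat\zeta_h-\zeta=O\Big(\sqrt h\,\Big[\zeta+\frac1{Nh^2}\Big]\Big)=O\big(N^{-1}h_*^{-3/2}\lambda_h^{3/2}\big). \tag{B9}$$

The best scale $h_*$ is unknown, so we select a scale from the data, in the spirit of Lepski [22]. Let $\hat h$ be the smallest $h$ that passes the test $\hat v_h\ge4\sigma^2h/N$, and set $\hat h=T/2$ if none does. We claim that, for every $p$,

$$\Pr(\hat h=h)\le C_p\lambda_h^{-p}. \tag{B10}$$

Only large $\lambda_h$ needs consideration. Note that $v_h=(2\sigma^2h/N)(1+s_h)$, where $s_h=N\zeta h^2/(3\sigma^2)$.

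- If $h/h_*$ is below a small constant, then $h<T/2$ and $s_h\le1/2$. The event $\hat h=h$ requires $\hat v_h\ge4v_h/3$. By Eq. (B8) and Markov's inequality, its probability is at most $C_ph^p\le C_p(h/h_*)^p$.
- If $h/h_*$ exceeds a large constant, then $h_*$ is small and $N\zeta h_*^2\ge1/2$. There is a grid value $h'<h$ with $h'\asymp h_*$ and $s_{h'}\ge3$. The event $\hat h=h$ requires the test to fail at $h'$, and hence $\hat v_{h'}<v_{h'}/2$. Its probability is at most $C_ph_*^p\le C_p'(h_*/h)^p$.

This proves Eq. (B10). Applying the Cauchy–Schwarz inequality to Eqs. (B9) and (B10), and summing over the dyadic values of $h$, we obtain

$$\hat\zeta_{\hat h}-\zeta=O(N^{-1}h_*^{-3/2}).$$

Let $\hat\zeta$ be $\hat\zeta_{\hat h}$ truncated to $[0,\gamma_+]$. Truncation cannot increase the error, so Eq. (7) follows. ∎

## Appendix C: Proof of Theorem 4

In this appendix, constants may depend on $N$ and on the two inputs. The outputs determine $\langle r_1\rangle$, $\langle r_1r_2\rangle$ and $\langle r_1^2\rangle$, which obey, at almost every time,

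$$\begin{aligned}
\frac{d\langle r_1\rangle}{dt}&=\langle f(r_1)+H(u_1)\rangle,\\
\frac{d\langle r_1r_2\rangle}{dt}&=2\langle r_1[f(r_2)+H(u_2)]\rangle+\zeta,\\
\frac{d\langle r_1^2\rangle}{dt}&=2\langle r_1[f(r_1)+H(u_1)]\rangle+\langle g(r_1)^2\rangle+a+\zeta.
\end{aligned}\tag{C1}$$

Represent the additive noise by the symmetric square root of its covariance matrix $a\,\mathrm{Id}+\zeta\mathbf 1\mathbf 1^{\mathsf T}$. This root is Lipschitz in $(a,\zeta)$ because $a\ge\beta^2$. Drive the two ensembles with the same Brownian motions, and put $\Delta(t)^2=\langle(r_1-r_1')^2\rangle$.

Write $u_1=v+\mu_I$. Subtracting the first line of Eq. (C1) for the two inputs gives

$$\big|\langle H(v+\mu_I)-H(v+\mu_I')\rangle\big|\le C\Delta.$$

By assumption 2, the left side is at least $\kappa|\mu_I-\mu_I'|\Pr(v(t)\in\mathcal O)$, for a small open neighborhood $\mathcal O$ of $wr_0$. This probability equals one at $t=0$. It is positive for $t>0$, because a nondegenerate diffusion has full support [23]. It is lower semicontinuous in $t$ by continuity of the paths, and is therefore bounded below on $[0,T]$. Hence $|\mu_I-\mu_I'|\le C\Delta$.

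The other two lines of Eq. (C1), with the Cauchy–Schwarz inequality, now give $|\zeta-\zeta'|+|a-a'|\le C\Delta$. Substituting these bounds into the difference of the two Langevin equations yields

$$\Delta(t)^2\le C\int_0^t\Delta(t')^2dt'.$$

Thus $\Delta=0$, and $\mu_I$, $a$ and $\zeta$ agree almost everywhere. Finally, $\gamma_I=a-\beta^2+\zeta$, and $S_I=\zeta/\gamma_I$ when $\gamma_I>0$. ∎

## References

[1] E. Salinas and T. J. Sejnowski, Nat. Rev. Neurosci. **2** (2001) 539.

[2] G. Silberberg, M. Bethge, H. Markram, K. Pawelzik and M. Tsodyks, J. Neurophysiol. **91** (2004) 704.

[3] L. A. Gatys et al., *Information coding in the variance of neural activity* (2013).

[4] T. Herfurth and T. Tchumatchenko, Phys. Rev. E **99** (2019) 032420.

[5] N. Masuda, Neural Comput. **18** (2006) 45.

[6] M. Lankarany, D. Al-Basha, S. Ratté and S. A. Prescott, Proc. Natl. Acad. Sci. USA **116** (2019) 10097.

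[7] H. Hasegawa, arXiv:0706.3489 (2007).

[8] H. Hasegawa, Phys. Rev. E **75** (2007) 051904.

[9] H. Hasegawa, arXiv:0810.3342 (2008).

[10] A. El Gamal and Y.-H. Kim, *Network Information Theory* (Cambridge University Press, 2011), Chap. 4.

[11] E. Yapici, Y. I. Tek, A. E. Pusane and E. Basar, arXiv:2509.23407 (2025).

[12] N. Brunel and J.-P. Nadal, Neural Comput. **10** (1998) 1731.

[13] E. Zohary, M. N. Shadlen and W. T. Newsome, Nature **370** (1994) 140; R. Moreno-Bote et al., Nat. Neurosci. **17** (2014) 1410.

[14] C. Amorino, A. Heidari, V. Pilipauskaitė and M. Podolskij, arXiv:2208.11965 (2022).

[15] T. Le Gall and Y. Liu, arXiv:2612.43952 (2026).

[16] A. Gloter and J. Jacod, ESAIM Probab. Stat. **5** (2001) 225; M. Reiß, Ann. Statist. **39** (2011) 772.

[17] A. Lapidoth and S. M. Moser, IEEE Trans. Inf. Theory **49** (2003) 2426.

[18] Y. Yang and A. Barron, Ann. Statist. **27** (1999) 1564.

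[19] J. Lehec, Ann. Inst. H. Poincaré Probab. Stat. **49** (2013) 885.

[20] A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. **1464** (Springer, 1991) 165.

[21] N. V. Krylov, *Controlled Diffusion Processes* (Springer, 1980), Chap. 2; D. Talay and L. Tubaro, Stoch. Anal. Appl. **8** (1990) 483.

[22] O. V. Lepski, Theory Probab. Appl. **35** (1991) 454.

[23] D. W. Stroock and S. R. S. Varadhan, Proc. Sixth Berkeley Symp. Math. Statist. Probab. **3** (1972) 333.
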